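\documentclass[11pt]{amsart}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}
\title[Semigroup identities and the Engel condition]{A short proof of the Riley--Wilson theorem on semigroup identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riley and Wilson showed that, for an associative algebra over an infinite field, the Engel condition is equivalent to the existence of an identity in the circle semigroup, and to the existence of a reduced identity in the multiplicative semigroup. We give a short, self-contained proof of their theorem in its full generality, including the uniform bounds on degrees. The proof needs no nilpotence theorem and no structure theory of PI-rings. Its main point is that, in an Engel ring, an ideal maximal among those containing no Morse difference is prime.
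\end{abstract}

\maketitle

\section{Introduction and statement of results}

Malcev \cite{malcev} and Neumann and Taylor \cite{NT} discovered that the nilpotence of a group can be expressed by a semigroup identity. In associative algebras, semigroup identities are tied in a similar way to the Lie structure. Riley and Wilson \cite{RW} identified the relevant Lie property as the Engel condition, and Jespers, Riley and Shahada \cite{JRS} later extended this characterization to collapsing algebras. Our purpose is to prove the main theorem of \cite{RW} from first principles.

For an element $y$ of an associative ring, let $l_y$ and $r_y$ be the commuting operators of left and right multiplication by $y$, and put $\ad y=r_y-l_y$. The $n$th {\em Engel identity}, for $n\geq1$, is $e_n=0$, where
\begin{equation}\label{engel}
e_n(x,y)=(\ad y)^n(x)=\sum_{i=0}^n(-1)^i\binom{n}{i}y^ixy^{n-i}.
\end{equation}
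A {\em semigroup identity} is an equation $u=v$ between distinct nonempty words. A {\em binomial identity} is an equation $\alpha u+\beta v=0$ in two such words, with scalars $\alpha,\beta$ not both zero. Either kind is {\em reduced} if $u$ and $v$ differ both in their first letters and in their last letters. The $m$th {\em Morse identity} is $u_m=v_m$, where
$$u_1=xy,\qquad v_1=yx,\qquad u_{m+1}=u_mv_m,\qquad v_{m+1}=v_mu_m.$$

From now on $K$ is an infinite commutative domain and $R$ is an associative $K$-algebra, not necessarily unital, which is torsion-free as a $K$-module. We write $(R,\cdot)$ for its multiplicative semigroup and $(R,\circ)$ for its semigroup under $x\circ y=x+y+xy$.

\begin{theorem}[{\cite[Theorem 1.1]{RW}}]\label{main}
Each of the following conditions on $R$ implies all the others.
\begin{enumerate}
\item Some semigroup identity holds in $(R,\circ)$.
\item Some reduced semigroup identity holds in $(R,\cdot)$.
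\item Some reduced binomial identity holds in $R$.
\item Some identity $\sum_{i=0}^n\alpha_iy^ixy^{n-i}=0$, with $\alpha_i\in K$ and $\alpha_0\alpha_n\neq0$, holds in $R$.
\item Some Engel identity holds in $R$.
\item Some Morse identity holds in $(R,\circ)$.
\end{enumerate}
In each implication, the degree of the identity obtained is bounded in terms of the degree of the given identity alone, independently of $R$ and $K$.
\end{theorem}

The original proof has two substantial steps. The first, (iv) $\Rightarrow$ (v), is a calculation with double sums of binomial coefficients. We keep the quadratic substitution on which it is based, but replace the calculation by two evaluations of a single polynomial.

The second and deeper step, (v) $\Rightarrow$ (vi), is deduced in \cite{RW} from the main result of a separate article \cite{RWengel}, which extends work of Shalev \cite{shalev}: finitely generated rings with an Engel identity are upper Lie nilpotent of bounded class. That result includes the nilpotence of the commutator ideal, a fact usually derived from Kaplansky's theorem on primitive PI-rings and Braun's theorem \cite{braun} on the radical (see \cite[Proposition 2.1]{RWnonmatrix} or, recently, \cite[Section 3]{MY}). We bypass nilpotence altogether and prove directly the one consequence of \cite{RWengel} that is needed.

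\begin{theorem}\label{morse}
For every $n$ there is an $m$ such that, if an associative ring satisfies $e_n=0$, then its multiplicative and circle semigroups satisfy $u_m=v_m$.
\end{theorem}

The idea, which we have not found in the literature, is that whenever an ideal $I$ contains $u_m-v_m$, its square contains $u_{m+n}-v_{m+n}$. This reduces Theorem~\ref{morse} to the known fact that prime Engel rings are commutative, of which we include a short proof. All citations below are for attribution only.

\section{Semigroup identities and Engel identities}

By the Vandermonde determinant, a polynomial with coefficients in a torsion-free $K$-module is zero if it vanishes at every $\lambda\in K$. In particular, the homogeneous components of an identity of $R$, with respect to any variable, are identities of $R$.

An identity as in Theorem~\ref{main}(iv) will be called a {\em reduced partial linear identity of order $n$}. The first proposition condenses the routine reductions of \cite[Propositions 2.1 and 2.2]{RW}.

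\begin{proposition}\label{routine}
Let $d\geq1$.
\begin{enumerate}
\item If $(R,\circ)$ satisfies an identity of degree $d$, then $(R,\cdot)$ satisfies a reduced identity of degree at most $d$.
\item If $R$ satisfies a reduced binomial identity of degree $d$, then it satisfies a reduced partial linear identity of order at most $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The map $x\mapsto1+x$ embeds $(R,\circ)$ in the multiplicative semigroup of $S=K1\oplus R$. So if $u=v$ holds in $(R,\circ)$ and $x_1,x_2,\ldots\in R$, then
$$u(1+tx_1,1+tx_2,\dots)=v(1+tx_1,1+tx_2,\dots)$$
holds for all $t\in K$, and hence in the polynomial ring $S[t]$. If $u$ and $v$ have different lengths, take every $x_i=y$. The coefficient of $t^d$ gives $y^d=0$, so $R$ satisfies $x^d=y^d$. If they have the same length, write $u=au'b$ and $v=av'b$ with $u'=v'$ reduced and $a,b$ possibly empty. Polynomials with constant term $1$ are not zero divisors, so $a$ and $b$ may be cancelled from the displayed equation. The top coefficient then shows that $u'=v'$ holds in $(R,\cdot)$.

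(ii) Set every variable equal to $y$ in the given identity $\alpha u+\beta v=0$. If the resulting polynomial is nonzero, then $R$ satisfies $y^d=0$, and so $xy^d+y^dx=0$. Otherwise $\beta=-\alpha$, the words have a common length $n+1$, and $R$ satisfies $u-v=0$. Replace one letter by $y+x$ and every other letter by $y$, and take the component $\sum\alpha_iy^ixy^{n-i}$ of degree $1$ in $x$. Choosing the first letter of $u$ gives an identity $f$ with $\alpha_0=1$. Choosing its last letter gives an identity $g$ with $\alpha_n=1$. At least one of $f$, $g$ and $f+g$ is reduced.
\end{proof}

\begin{lemma}\label{linear}
If $R$ satisfies a reduced partial linear identity of order $n\geq1$, then it satisfies $e_{3n-1}=0$.
\end{lemma}

\begin{proof}
Fix $y\in R$. The operators $l=l_y$ and $r=r_y$ generate a commutative torsion-free algebra $E=K[l,r]\subseteq\operatorname{End}_K(R)$. The given identity, with $y^2-\lambda y$ in place of $y$, says that
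$$\sum_{i=0}^n\alpha_i\bigl(l(l-t)\bigr)^i\bigl(r(r-t)\bigr)^{n-i}\in E[t]$$
vanishes at every $t=\lambda\in K$. This polynomial is therefore zero. Evaluating it at $t=r$ and at $t=l$, and cancelling $\alpha_n$ and $\alpha_0$ respectively, we get
$$l^n(r-l)^n=0=r^n(r-l)^n.$$
Every term of $(r-l)^{2n-1}$ is a multiple of $l^n$ or of $r^n$, so $(r-l)^{3n-1}=0$.
\end{proof}

\subsection{Engel rings}
The coefficient ring plays no part in this subsection. Here $A$ is any unital ring satisfying $e_n=0$. Given $x,y\in A$, we call the elements $w_m=u_m(x,y)-v_m(x,y)$ their {\em Morse differences}.

\begin{lemma}\label{square}
If an ideal $I$ of $A$ contains $w_m$, then $w_j\in I$ for all $j\geq m$, and $w_{m+n}\in I^2$.
\end{lemma}

\begin{proof}
The first claim follows from $w_{j+1}=[u_j,v_j]=[w_j,v_j]$. Put $v=v_m$. Modulo $I$ we have $u_m\equiv v$, and hence $u_{m+k}\equiv v_{m+k}\equiv v^{2^k}$ for all $k\geq0$. As $w_{m+k}\in I$, this gives
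$$w_{m+k+1}=[w_{m+k},v_{m+k}]\equiv[w_{m+k},v^{2^k}]\pmod{I^2}.$$
Consequently
$$w_{m+n}\equiv\Bigl(\,\prod_{k=0}^{n-1}\bigl(r_v^{2^k}-l_v^{2^k}\bigr)\Bigr)(w_m)\pmod{I^2}.$$
Each of the $n$ factors is divisible by $r_v-l_v$ in $\mathbb Z[l_v,r_v]$, so their product is a multiple of $(\ad v)^n=0$.
\end{proof}

The next lemma is known; see \cite[Section 2]{AB}, where it is derived from a theorem of Lanski and related work of Herstein is cited. The first half of our proof uses a familiar short argument for Levitzki's lemma on nil right ideals of bounded index (cf.\ \cite{klein}). The computation in characteristic zero is the one behind the Kleinecke--Shirokov theorem \cite{kleinecke}.

\begin{lemma}\label{prime}
If $A$ is prime, then $A$ is commutative.
\end{lemma}

\begin{proof}
We first show that $A$ is a domain. Let $z\neq0$ and consider the right ideal $\rho=\{a\in A:za=0\}$. For $a\in\rho$ and $s\in A$, equation~\eqref{engel} gives $0=e_n(sz,a)=(-a)^nsz$, so $a^n=0$ by primeness. Let $k\geq1$ be least such that $a^k=0$ for all $a\in\rho$, and suppose $k\geq2$. For $a\in\rho$ and $s\in A$, put $b=a^{k-1}s\in\rho$. Since $ab=a^k=b^k=0$,
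$$0=(a+b)^k=\sum_{i=1}^{k-1}b^ia^{k-i}=a^{k-1}sa^{k-1}(1+s'a),$$
where $s'=\sum_{i=2}^{k-1}sb^{i-2}a^{k-1-i}$. Now $as'\in\rho$, so $s'a$ is nilpotent and $1+s'a$ is a unit. Thus $a^{k-1}Aa^{k-1}=0$, and so $a^{k-1}=0$ for all $a\in\rho$, contrary to the choice of $k$. Hence $k=1$ and $\rho=0$.

Now suppose that $y\in A$ is not central. The derivation $\delta=\ad y$ is nonzero and $\delta^n=0$, so there is an $x$ with $c=\delta(x)\neq0$ and $\delta(c)=0$. If $A$ has characteristic zero, the Leibniz rule gives the contradiction $\delta^n(x^n)=n!\,c^n\neq0$. If $A$ has characteristic $p>0$, choose a power $q\geq n$ of $p$. Then $\ad(c^q)=(\ad c)^q=0$, so $c^q$ is central. The element $h=xc^{q-1}y$ satisfies $[y,h]=-\delta(h)=-c^qy$. Therefore $e_n(y,h)=(-c^q)^ny\neq0$, again a contradiction.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{morse}]
Let $A$ be the free unital ring $\mathbb Z\langle x,y\rangle$ modulo the ideal generated by all values of $e_n$. We claim that some Morse difference $w_m$ of $x$ and $y$ is zero in $A$. If not, we argue as for McCoy's $m$-systems \cite{mccoy}. By Zorn's lemma there is an ideal $P$ maximal among those containing no $w_m$. If ideals $I$ and $J$ properly contain $P$, then by Lemma~\ref{square} both contain $w_m$ for all large $m$, and for such $m$
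$$w_{m+n}\in(I\cap J)^2\subseteq IJ.$$
Thus $IJ\not\subseteq P$, and $P$ is prime. Lemma~\ref{prime} now gives $w_1=[x,y]\in P$, a contradiction. So $w_m=0$ for some $m$, which depends only on $n$.

If a ring $B$ satisfies $e_n=0$, so does $\mathbb Z1\oplus B$. Any two elements of the latter ring are the images of $x$ and $y$ under a homomorphism from $A$, so its multiplicative semigroup satisfies $u_m=v_m$. This semigroup contains both $(B,\cdot)$ and $1+B\cong(B,\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $R\neq0$, which forces $n\geq1$ in (iv). Proposition~\ref{routine} gives (i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (iv), Lemma~\ref{linear} gives (iv) $\Rightarrow$ (v), and Theorem~\ref{morse} gives (v) $\Rightarrow$ (vi). The implications (ii) $\Rightarrow$ (iii) and (vi) $\Rightarrow$ (i) hold by definition. At every step of this cycle the new degree is bounded by a function of the old degree alone, and composing these functions proves the last assertion.
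\end{proof}

\section{Comments}

As in \cite{RW}, no formula is obtained for $m$ in terms of $n$. A suitable $m$ can in principle be computed by listing the elements of the ideal defining $A$ until some $u_m-v_m$ appears.

Riley and Wilson also show that, for finitely generated $R$, the conditions of Theorem~\ref{main} are equivalent to upper Lie nilpotence, with a uniform bound on the index \cite[Theorem 1.5]{RW}. Upper Lie nilpotence means that $\gamma^N(R)=0$ for some $N$, where $\gamma^1(R)=R$ and $\gamma^{k+1}(R)$ is the ideal generated by $[\gamma^k(R),R]$. It clearly implies an Engel identity, and the converse is the theorem of \cite{RWengel}. Although that theorem was not needed above, the same method proves it.

\begin{proposition}
For all $d$ and $n$ there is an $N$ such that $\gamma^N(B)=0$ for every $d$-generator algebra $B$, over any commutative ring, that satisfies $e_n=0$.
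\end{proposition}

\begin{proof}
Let $A$ be $\mathbb Z\langle x_1,\dots,x_d\rangle$ modulo the ideal generated by all values of $e_n$. The unital hull of $B$ is spanned over the scalars by a homomorphic image of $A$, so it suffices to treat $A$. Write $\gamma^k=\gamma^k(A)$ and $C=\gamma^2$. The formula $s[a,b]=[sa,b]-[s,b]a$ gives $\gamma^kC\subseteq\gamma^{k+1}$, and hence $C^k\subseteq\gamma^k$.

Each $\gamma^k$ is finitely generated as an ideal. Indeed, if a finite set $T$ generates $\gamma^k$, then the elements $[s,x_i]$ and $s[x_i,x_j]$, for $s\in T$, lie in $\gamma^{k+1}$. Modulo the ideal they generate, each $s\in T$ is central and annihilates $C$, so $\gamma^k$ is central. Thus they generate $\gamma^{k+1}$.

Next, $\gamma^k\subseteq C^j$ implies $\gamma^{k+dn}\subseteq C^{j+1}$. To see this, note that the left and right multiplications of $A$ on $M=C^j/C^{j+1}$ generate a commutative ring. Its ideal $D$ generated by $\ad x_1,\dots,\ad x_d$ satisfies $D^{dn}=0$, and contains every $\ad a$ because $\ad(ab)=l_a\ad b+r_b\ad a$. By induction on $i$, the image of $\gamma^{k+i}$ in $M$ lies in $D^iM$, which proves the implication. Since $\gamma^2=C$, every power of $C$ contains some $\gamma^k$.

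Suppose that no $\gamma^k$ is zero. By finite generation, Zorn's lemma provides an ideal $P$ maximal among those containing no $\gamma^k$. Any two ideals properly containing $P$ contain a common $\gamma^k$, so their product contains $C^{2k}$ and hence some $\gamma^{k'}$. Thus $P$ is prime, and Lemma~\ref{prime} gives the contradiction $\gamma^2\subseteq P$.
\end{proof}

\end{document}
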